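\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[A short proof of moment asymptotics for fractional SPDEs]
{A short proof of the moment asymptotics for fractional SPDEs with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This article concerns the equation
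  \[
    \left(\partial_t^\beta+\frac{\nu}{2}(-\Delta)^{\alpha/2}\right)u(t,x)
    =I_t^\gamma\left[\lambda u(t,x)\dot W(t,x)\right],\quad t>0,\ x\in\R^d,
  \]
  with space-time white noise and constant initial data. Chen, Guo and Song computed the second
  moment of its solution and found the order of growth of the $p$-th moments, which is $p^{3/2}$ for
  the wave equation. Their lower bound rests on counting Feynman diagrams. We give a short proof of
  their theorem that uses neither diagrams nor Wiener chaos. The solution is tested against one
  exponential martingale, chosen so that the resulting deterministic equation has an explicit
  solution. The argument applies to all real $p\ge2$ and does not need the fundamental solution to be
  nonnegative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Denote by $\dot W$ the Gaussian white noise on $\R_+\times\R^d$. For $d=1$, the two basic linear
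equations with this noise are
\[
  \text{(SHE)}\quad \partial_tu=\frac\nu2\,\partial_x^2u+\lambda u\dot W
  \qquad\text{and}\qquad
  \text{(SWE)}\quad \partial_t^2u=\frac\nu2\,\partial_x^2u+\lambda u\dot W.
\]
Their $p$-th moments grow exponentially in time. For SHE the rate has order $p^3$, and it is known
exactly through the Feynman-Kac formula; see \cite{Che15}. For SWE, an upper bound of order $p^{3/2}$
can be found in \cite{CD15}. The matching lower bound was proved by Chen, Guo and Song \cite{CGS24},
who built on ideas of Dalang and Mueller \cite{DM09} and on the diagram method of Hu and Wang
\cite{HW21}. Their theorem covers the whole family
\begin{equation}\label{E:fde}
  \begin{cases}
    \left(\partial_t^\beta+\dfrac\nu2(-\Delta)^{\alpha/2}\right)u(t,x)
      =I_t^\gamma\left[\lambda u(t,x)\dot W(t,x)\right], & t>0,\ x\in\R^d,\\[0.6em]
    u(0,\cdot)=u_0, & \text{if }\beta\in(0,1],\\
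    u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1, & \text{if }\beta\in(1,2].
  \end{cases}
\end{equation}
Here $\partial_t^\beta$ is the Caputo derivative, $I_t^\gamma$ is the Riemann-Liouville integral, and
\[
  \alpha>0,\quad \beta\in(0,2],\quad \gamma\ge0,\quad \nu>0,\quad \lambda\ne0,\quad u_0,u_1\in\R.
\]
We put $u_1=0$ when $\beta\le1$, and we exclude the case $u_0=u_1=0$, in which $u\equiv0$. Our purpose
is to give a short proof of that theorem.

As usual, \eqref{E:fde} stands for the mild equation
\begin{equation}\label{E:mild}
  u(t,x)=J_0(t)+\lambda\int_0^t\!\!\int_{\R^d}G(t-s,x-y)u(s,y)\,W(\ud s,\ud y),
\end{equation}
where $J_0(t):=u_0+u_1t$ and the integral is that of Walsh \cite{Wal86}. The {\it fundamental
solution} $G$ is defined by its spatial Fourier transform,
\begin{equation}\label{E:FG}
  \cF G(t,\cdot)(\xi)=t^{\beta+\gamma-1}E_{\beta,\beta+\gamma}\left(-\tfrac\nu2t^\beta|\xi|^\alpha\right),
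\end{equation}
in which $E_{\kappa,b}(r):=\sum_{n\ge0}r^n/\Gamma(\kappa n+b)$ is the {\it Mittag-Leffler function};
we write $E_\kappa:=E_{\kappa,1}$. Our standing assumption is {\it Dalang's condition}
\begin{equation}\label{E:Dalang}
  \begin{cases}
    d<2\alpha+\dfrac\alpha\beta\min\{2\gamma-1,0\}, & \text{if }\beta\in(0,2),\\[0.6em]
    d<\alpha\min\{2,1+\gamma\}, & \text{if }\beta=2.
  \end{cases}
\end{equation}
We keep the constants of \cite{CGS24} and abbreviate $\theta+1$ to $a$:
\begin{equation}\label{E:const}
  \begin{gathered}
    \theta:=2(\beta+\gamma)-2-\beta d/\alpha,\qquad a:=\theta+1,\qquad t_p:=p^{1+1/a}\,t,\\
    \Theta:=(2\pi)^{-d}\int_{\R^d}E^2_{\beta,\beta+\gamma}\left(-\tfrac\nu2|\xi|^\alpha\right)\ud\xi,
    \qquad \widehat t:=\Theta\,\Gamma(a)\,t^a.
  \end{gathered}
\end{equation}
It is checked in Section \ref{S:Exist} that $a>0$ and $0<\Theta<\infty$. For $\mu>0$, let
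\begin{equation}\label{E:F}
  F_\mu(t):=u_0^2\,E_a\big(\mu\widehat t\,\big)+2u_0u_1t\,E_{a,2}\big(\mu\widehat t\,\big)
  +2u_1^2t^2\,E_{a,3}\big(\mu\widehat t\,\big).
\end{equation}
The following is \cite[Theorem 1.1]{CGS24}, with sharper constants in (b) and fewer hypotheses in (c).

\begin{theorem}\label{T:main}
  Assume \eqref{E:Dalang}. The solution $u$ of \eqref{E:fde} has the following properties for all
  $t>0$ and $x\in\R^d$.

  \noindent(a) The second moment is $\E\left[u(t,x)^2\right]=F_{\lambda^2}(t)$, and
  \begin{equation}\label{E:Ly2}
    \lim_{t\to\infty}t^{-1}\log\E\left[u(t,x)^2\right]=\left(\lambda^2\Theta\Gamma(a)\right)^{1/a}.
  \end{equation}

  \noindent(b) For every real $p\ge2$,
  \begin{equation}\label{E:upper}
    \Norm{u(t,x)}_p^2\le F_{(p-1)\lambda^2}(t)\le2F_{8p\lambda^2}(t).
  \end{equation}
  Moreover, jointly in $t>0$ and $p\ge2$,
  \begin{equation}\label{E:upper-lim}
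    \limsup_{t_p/p\to\infty}\,t_p^{-1}\log\E\left[|u(t,x)|^p\right]
    \le C^*:=\frac12\left(\lambda^2\Theta\Gamma(a)\right)^{1/a}.
  \end{equation}

  \noindent(c) Let $u_0>0$ and $u_1\ge0$. There are $c_1,c_2>0$, depending only on
  $(\alpha,\beta,\gamma,\nu,d)$, such that for every real $p>1$,
  \begin{equation}\label{E:lower}
    \Norm{u(t,x)}_p\ge c_1u_0\exp\left(c_2\left(\lambda^2(p-1)\right)^{1/a}t\right).
  \end{equation}
  Moreover, jointly in $t>0$ and $p\ge2$,
  \begin{equation}\label{E:lower-lim}
    C_*:=\liminf_{t_p/p\to\infty}\,t_p^{-1}\log\E\left[|u(t,x)|^p\right]>0.
  \end{equation}
\end{theorem}

Since $t_p/p=p^{1/a}t$, the joint limits include those with $p\ge2$ fixed and those with $t>0$ fixed:
\begin{subequations}\label{E:frozen}
\begin{gather}
  C_*\,p^{1+1/a}\le\liminf_{t\to\infty}\frac{\log\E[|u(t,x)|^p]}{t}
  \le\limsup_{t\to\infty}\frac{\log\E[|u(t,x)|^p]}{t}\le C^*p^{1+1/a},\\
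  C_*\,t\le\liminf_{p\to\infty}\frac{\log\E[|u(t,x)|^p]}{p^{1+1/a}}
  \le\limsup_{p\to\infty}\frac{\log\E[|u(t,x)|^p]}{p^{1+1/a}}\le C^*t.
\end{gather}
\end{subequations}
The sign conditions on $u_0$ and $u_1$ are used only for the lower bounds.

\begin{remark}[The joint limit]\label{R:joint}
  In \cite{CGS24} the joint limits are written as $t_p\to\infty$. On any range $t\ge t_0>0$ this is
  the same as $t_p/p\to\infty$, because there $2(t_p/p)\le t_p\le t_0^{-a}(t_p/p)^{a+1}$. If $t$ may
  tend to zero arbitrarily fast, then $t_p\to\infty$ alone does not suffice for either bound. Indeed,
  take $u_0>0$, $u_1=0$ and $t=p^{-1/2-1/a}$, and let $p\to\infty$. Then $t_p=\sqrt p$ and
  $p\,\widehat t\to0$. Jensen's inequality and \eqref{E:upper} give $\Norm{u(t,x)}_p\to u_0$, so that
  \[
    t_p^{-1}\log\E\left[|u(t,x)|^p\right]=\sqrt p\,\left(\log u_0+o(1)\right).
  \]
  This tends to $+\infty$ if $u_0>1$ and to $-\infty$ if $u_0<1$. The last step of the lower bound in
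  \cite{CGS24} also uses that $t_p/p$ is large. The estimates \eqref{E:upper} and \eqref{E:lower}
  need no relation between $t$ and $p$.
\end{remark}

The substance of the theorem is part (c). We start from a known device, which is to test $u(t,x)$
against a Gaussian exponential and apply H\"older's inequality. It was used for parabolic equations by
X.~Chen \cite{Che17} and by Chen, Deya, Ouyang and Tindel \cite{CDOT21}, and for the wave equation
with time-independent noise by Balan, Chen and Chen \cite{BCC22}. The device leaves one with a
deterministic equation containing a potential, whose solution must be shown to grow. In the works
closest to ours, this is done by confining a diffusion to a ball (Baudoin {\it et al.} \cite{BCCK26}),
by using a positive ground state (Wang, Xia and Zheng \cite{WXZ26}), or by an exact growth theorem for
the one-dimensional wave equation (Balan, Chen and Wang \cite{BCW26}). These arguments are specific to
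the heat or the wave operator.

We end the discussion of earlier work by listing what is different here.
\begin{enumerate}
  \item We never have to solve an equation with a potential. We choose a {\it source} $f$, let $v$ be
    the solution of the free equation with that source, and then define the potential as
    $f/(\lambda v)$. Such a passage from an additive to a multiplicative control is familiar in
    control theory; see, e.g., \cite{Kha10}. Here it reduces part (c) to a lower bound for a single
    convolution.
  \item In \cite{CGS24}, part (c) is proved for even $p$, provided that either $\beta<2$ and $G\ge0$,
    or $\alpha=\beta=2$ and $\gamma=0$. Neither restriction is needed below. To our knowledge, the
    lower bound is new for kernels that change sign.
  \item No result of \cite{CGS24} is used. Besides standard Fourier analysis and It\^o-Walsh calculus,
    we quote only the classical asymptotics of the Mittag-Leffler function.
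\end{enumerate}

Section \ref{S:Example} contains examples, and Section \ref{S:Exist} contains two standard estimates
that give well-posedness. Parts (a) and (b) follow from them in Section \ref{S:Upper}. Part (c) is
proved in Section \ref{S:Lower}. The facts about Mittag-Leffler functions are collected in Appendix
\ref{S:Prelim}.

We write $\Norm{\cdot}_p$ for the norm of $L^p(\Omega)$, $|B|$ for the Lebesgue measure of $B$, and
$\cF g(\xi)=\int e^{-ix\cdot\xi}g(x)\,\ud x$. A {\it strip} is a set $[0,T]\times\R^d$ with
$T<\infty$. All functions are measurable, and
\[
  (H\star f)(t,x):=\int_0^t\!\!\int_{\R^d}H(t-s,x-y)f(s,y)\,\ud y\,\ud s.
\]

\section{Examples and discussion}\label{S:Example}

In these examples $\gamma=0$, $u_0>0$ and $u_1\ge0$.

\begin{example}[SHE and SWE]
  Let $\alpha=2$ and $d=1$. For $\beta=1$ we have $a=1/2$, and \eqref{E:frozen} gives the order $p^3$.
  For $\beta=2$ we have $a=2$, and \eqref{E:frozen} gives the order $p^{3/2}$.
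\end{example}

\begin{example}[Heat equations of higher order]
  Let $\beta=1$. Then \eqref{E:Dalang} reads $d<\alpha$, and $a=1-d/\alpha$. The order in
  \eqref{E:frozen} is $p^{(2\alpha-d)/(\alpha-d)}$. This includes the range $\alpha>2$, where $G$
  changes sign and \cite[Example 2.3]{CGS24} has only the upper bound.
\end{example}

\begin{example}[Fractional wave equations]
  Let $\beta=2$. Again \eqref{E:Dalang} reads $d<\alpha$, and now $a=3-2d/\alpha$. The order in
  \eqref{E:frozen} is $p^{(4\alpha-2d)/(3\alpha-2d)}$. For $d=1$, this shows that the upper bound in
  \cite[Example 2.4]{CGS24} has the correct order for every $\alpha>1$.
\end{example}

\section{Existence and uniqueness of the solution}\label{S:Exist}

In both of its cases, \eqref{E:Dalang} implies
\begin{equation}\label{E:basic}
  a>0\qquad\text{and}\qquad d<2\alpha.
\end{equation}
By \eqref{E:ML-}, the integrand defining $\Theta$ is $O(|\xi|^{-2\alpha})$ at infinity if $\beta<2$,
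and $O(|\xi|^{-\alpha\min\{2,1+\gamma\}})$ if $\beta=2$. It is continuous, and positive at the origin.
Hence $0<\Theta<\infty$, and $g:=G(1,\cdot)$ is a real radial function in $L^2(\R^d)$. From
\eqref{E:FG} and Plancherel's identity,
\begin{equation}\label{E:scale}
  G(t,x)=t^{\beta+\gamma-1-\beta d/\alpha}g\big(t^{-\beta/\alpha}x\big),
  \qquad \int_{\R^d}G(t,x)^2\,\ud x=\Theta\,t^\theta.
\end{equation}
Let $\cT\phi:=G^2\star\phi$. This operator preserves order. By \eqref{E:scale} and the beta integral,
\begin{equation}\label{E:power}
  \cT^n\left(\frac{t^k}{k!}\right)=\frac{t^k\,\widehat t^{\;n}}{\Gamma(an+k+1)},\qquad k,n=0,1,2,\dots.
\end{equation}

\begin{lemma}\label{L:iterate}
  Let $\mu\ge0$, and let $\phi$ and $\psi$ be bounded on a strip. If $\phi\le\psi+\mu\cT\phi$ on that
  strip, then $\phi\le\sum_{n\ge0}\mu^n\cT^n\psi$ there. Equality in the hypothesis gives equality in
  the conclusion.
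\end{lemma}
\begin{proof}
  Iterate the hypothesis $N$ times. By \eqref{E:power} with $k=0$, the series converges and the
  remainder $\mu^N\cT^N\phi$ tends to zero.
\end{proof}

The next inequality is classical; the argument goes back to Zakai \cite{Zak67}.

\begin{lemma}\label{L:Ito}
  Let $p\ge2$, $c\in\R$, and let $X$ be a predictable field. Then
  \[
    \Norm{c+\int_0^t\!\!\int_{\R^d}X(s,y)\,W(\ud s,\ud y)}_p^2
    \le c^2+(p-1)\int_0^t\!\!\int_{\R^d}\Norm{X(s,y)}_p^2\,\ud y\,\ud s
  \]
  whenever the right-hand side is finite. Equality holds for $p=2$.
\end{lemma}
\begin{proof}
  The case $p=2$ is the It\^o isometry. For $p>2$, let $Y_s$ be the continuous martingale
  $c+\int_0^s\!\int X\,\ud W$, stopped when its modulus reaches $N>|c|$. Put
  $m(s):=N^{-1}+\E[|Y_s|^p]$. By It\^o's formula and H\"older's inequality, $m$ is absolutely
  continuous and
  \[
    m'(s)\le\frac{p(p-1)}2\,m(s)^{1-2/p}\int_{\R^d}\Norm{X(s,y)}_p^2\,\ud y\quad\text{a.e.}
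  \]
  That is, $(m^{2/p})'(s)\le(p-1)\int\Norm{X(s,y)}_p^2\,\ud y$. Integrate over $[0,t]$, let
  $N\to\infty$ and use Fatou's lemma.
\end{proof}

Well-posedness now follows from the usual Picard scheme of \cite{Wal86,Dal99}. By Lemma \ref{L:Ito},
the iterates of \eqref{E:mild} starting from $u^{(0)}=J_0$ satisfy
\[
  \big\Vert u^{(n)}-u^{(n-1)}\big\Vert_p^2\le\left((p-1)\lambda^2\right)^n\cT^nJ_0^2.
\]
By \eqref{E:power}, the square roots of these bounds are summable, uniformly on strips. The limit is a
predictable solution, and $\Norm{u(t,x)}_p$ is bounded on strips for every $p\ge2$. It is unique in
this class, by the isometry and Lemma \ref{L:iterate} with $\psi=0$.

\section{The second moment and upper bounds for higher moments}\label{S:Upper}

\begin{proof}[Proof of parts (a) and (b) of Theorem \ref{T:main}]
  Expanding $J_0^2$ and using \eqref{E:power}, we get
  \[
    F_\mu=\sum_{n\ge0}\mu^n\cT^nJ_0^2.
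  \]
  In particular, $F_\mu(t)$ is nonnegative and nondecreasing in $\mu$. Let
  $\phi(t,x):=\Norm{u(t,x)}_p^2$. Lemma \ref{L:Ito}, applied to \eqref{E:mild} with $(t,x)$ fixed,
  gives
  \[
    \phi\le J_0^2+(p-1)\lambda^2\,\cT\phi,
  \]
  with equality for $p=2$. Lemma \ref{L:iterate} now yields both the second moment formula and
  \eqref{E:upper}.

  For the limits, put $\rho:=(\mu\Theta\Gamma(a))^{1/a}$, so that $\mu\widehat t=(\rho t)^a$. By
  \eqref{E:ML+},
  \[
    F_\mu(t)=a^{-1}e^{\rho t}\left[\left(u_0+\frac{u_1}\rho\right)^2+\left(\frac{u_1}\rho\right)^2+o(1)\right]
  \]
  as $\rho t\to\infty$ with $\rho$ bounded away from zero. For $\mu=\lambda^2$ the bracket has a
  positive limit, which proves \eqref{E:Ly2}. For $\mu=p\lambda^2$ the bracket stays bounded and
  $\rho t=2C^*t_p/p$. Therefore, as $t_p/p\to\infty$,
  \[
    \log\E\left[|u(t,x)|^p\right]\le\frac p2\log F_{p\lambda^2}(t)\le C^*t_p+O(p),
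  \]
  which proves \eqref{E:upper-lim}.
\end{proof}

\begin{remark}
  The first inequality in \eqref{E:upper} compares the $p$-th moment at coupling $\lambda$ with the
  second moment at coupling $\lambda\sqrt{p-1}$. Comparisons of this form were obtained from
  hypercontractivity by L\^e \cite{Le16}; see also \cite[Theorem B.1]{BCC22}.
\end{remark}

\section{Lower bounds for the moments}\label{S:Lower}

\subsection{Nondegeneracy of the fundamental solution}

Apart from \eqref{E:scale}, we need one property of $G$: an exponentially growing source on a small
ball produces a comparable response on the same ball.

\begin{proposition}\label{P:source}
  There are a ball $B$ centered at the origin and constants $\delta,M>0$, depending only on
  $(\alpha,\beta,\gamma,\nu,d)$, with the following property. If $f(t,x):=e^t\one_B(x)$, then
  $w:=G\star f$ is bounded on strips and
  \begin{equation}\label{E:source}
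    M+w(t,x)\ge\delta e^t\qquad\text{for all }t\ge0,\ x\in B.
  \end{equation}
\end{proposition}
\begin{proof}
  Let $R(x):=\int_0^\infty e^{-s}G(s,x)\,\ud s$. By \eqref{E:scale} and Minkowski's inequality, the
  integral converges a.e.\ and in $L^2(\R^d)$. By \eqref{E:Laplace},
  \[
    \cF R(\xi)=\left(1+\tfrac\nu2|\xi|^\alpha\right)^{-1}.
  \]

  \noindent{\bf Step 1.} We show that $R$ is bounded below by a positive constant near the origin. As
  one does for Riesz and Bessel kernels, we compare it with a mixture of Gaussians. With
  $c_0:=2/(\nu\Gamma(\alpha/2))$, let
  \[
    S(x):=c_0\int_0^1s^{\alpha/2-1}(4\pi s)^{-d/2}e^{-|x|^2/(4s)}\,\ud s.
  \]
  Then $S\in L^1(\R^d)$ and, as $|\xi|\to\infty$,
  \[
    \cF S(\xi)=c_0\int_0^1s^{\alpha/2-1}e^{-s|\xi|^2}\,\ud s
    =\frac2{\nu|\xi|^\alpha}+O\big(e^{-|\xi|^2/2}\big).
  \]
  So $\cF R-\cF S$ is bounded and $O(|\xi|^{-2\alpha})$, hence integrable by \eqref{E:basic}. After
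  changing $R$ on a null set, we therefore have $R=S+Q$, where $Q$ is continuous and
  $Q(0)=(2\pi)^{-d}\int(\cF R-\cF S)$. By monotone convergence and Tonelli's theorem,
  $S(x)\to(2\pi)^{-d}\int\cF S\in(0,\infty]$ as $x\to0$. Adding the two limits gives
  \[
    \lim_{x\to0}R(x)=(2\pi)^{-d}\int_{\R^d}\cF R(\xi)\,\ud\xi\in(0,\infty].
  \]
  Consequently, for a small ball $B$ centered at the origin and some $\delta>0$,
  \begin{equation}\label{E:RB}
    \int_BR(x-y)\,\ud y\ge2\delta\qquad\text{for all }x\in B.
  \end{equation}

  \noindent{\bf Step 2.} By the definition of $w$,
  \[
    e^{-t}w(t,x)=\int_0^te^{-s}\int_BG(s,x-y)\,\ud y\,\ud s,
  \]
  and $\int_B|G(s,x-y)|\,\ud y\le(|B|\Theta)^{1/2}s^{\theta/2}$ by the Cauchy-Schwarz inequality.
  Since $\theta>-1$, it follows that $w$ is bounded on strips, and that $e^{-t}w(t,x)$ converges to
  the left-hand side of \eqref{E:RB} as $t\to\infty$, uniformly in $x$. Hence $w(t,x)\ge\delta e^t$ on
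  $[T,\infty)\times B$ for some $T$. Now take $M:=\delta e^T+\sup_{[0,T]\times\R^d}|w|$.
\end{proof}

\begin{remark}
  Under the hypotheses of \cite{CGS24} one has $G\ge0$, and Step 1 can be shortened further. Then $R$
  is nonnegative, radial and not zero. Let $B$ be a large cube $[-L,L]^d$; its shape plays no role
  elsewhere. For $x\in B$, the set $x-B$ contains the part of $B$ in one orthant, so the integral in
  \eqref{E:RB} is at least $2^{-d}\int_BR>0$.
\end{remark}

\subsection{The exponential test}

Here is the device of \cite{Che17,CDOT21,BCC22} in the form that we need. For white noise it follows
from the It\^o isometry.

\begin{lemma}\label{L:test}
  Let $t>0$, and let $h\in L^2([0,t]\times\R^d)$ be deterministic. Suppose that $v$ is bounded and
  satisfies
  \begin{equation}\label{E:potential}
    v=J_0+\lambda\,G\star(hv)\qquad\text{on }[0,t]\times\R^d.
  \end{equation}
  Then for all $p>1$ and $x\in\R^d$,
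  \[
    \Norm{u(t,x)}_p\ge|v(t,x)|\exp\left(-\frac{\Norm{h}_{L^2}^2}{2(p-1)}\right).
  \]
\end{lemma}
\begin{proof}
  For $s\le t$, let
  \[
    Z_s:=\exp\left(\int_0^s\!\!\int_{\R^d}h(r,y)\,W(\ud r,\ud y)
    -\frac12\int_0^s\!\!\int_{\R^d}h(r,y)^2\,\ud y\,\ud r\right).
  \]
  Then $Z_s=1+\int_0^s\!\int Z_r\,h(r,y)\,W(\ud r,\ud y)$. As $Z_s$ is lognormal,
  $\Norm{Z_s}_q\le\exp\big(\frac{q-1}2\Norm{h}_{L^2}^2\big)$ for $q\ge1$. The function
  $m(s,y):=\E[u(s,y)Z_s]$ is thus bounded, and by \eqref{E:mild} and the isometry it satisfies
  \eqref{E:potential}. The Cauchy-Schwarz inequality gives
  \[
    (m-v)^2\le\lambda^2\Norm{h}_{L^2}^2\,\cT\left[(m-v)^2\right],
  \]
  so $m=v$ by Lemma \ref{L:iterate}. Finally, $|v(t,x)|\le\Norm{u(t,x)}_p\Norm{Z_t}_q$ by H\"older's
  inequality, where $q-1=1/(p-1)$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of part (c) of Theorem \ref{T:main}]
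  Fix $t>0$, $x\in\R^d$ and $p>1$. Take $B,\delta,M,f,w$ from Proposition \ref{P:source}, and set
  \begin{equation}\label{E:z}
    z:=\left(\frac{\delta^2\lambda^2(p-1)}{|B|}\right)^{1/a},\qquad B_z:=x+z^{-\beta/\alpha}B.
  \end{equation}

  \noindent{\bf Step 1.} We choose the source. Let
  \[
    f_z(s,y):=\frac{u_0}M\,z^{\beta+\gamma}f\big(zs,z^{\beta/\alpha}(y-x)\big)
    =\frac{u_0}M\,z^{\beta+\gamma}e^{zs}\one_{B_z}(y),
  \]
  and let $v:=J_0+G\star f_z$. By \eqref{E:scale} and a change of variables,
  \[
    v(s,y)=J_0(s)+\frac{u_0}M\,w\big(zs,z^{\beta/\alpha}(y-x)\big).
  \]
  Thus $v$ is bounded on strips. Since $J_0\ge u_0>0$, \eqref{E:source} gives
  \begin{equation}\label{E:v}
    v(s,y)\ge\frac{u_0}M\,\delta e^{zs}\qquad\text{for all }s\ge0,\ y\in B_z.
  \end{equation}

  \noindent{\bf Step 2.} We read off the potential. Let $h:=f_z/(\lambda v)$ on $[0,t]\times B_z$, and
  $h:=0$ elsewhere. Then $\lambda hv=f_z$ on $[0,t]\times\R^d$, so \eqref{E:potential} holds by the
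  definition of $v$. By \eqref{E:v} we have $|h|\le z^{\beta+\gamma}/(\delta|\lambda|)$. Using
  $2(\beta+\gamma)-\beta d/\alpha=a+1$ and \eqref{E:z}, we obtain
  \[
    \Norm{h}_{L^2}^2\le t\,|B_z|\,\frac{z^{2(\beta+\gamma)}}{\delta^2\lambda^2}
    =\frac{|B|\,z^{a+1}\,t}{\delta^2\lambda^2}=(p-1)zt.
  \]

  \noindent{\bf Step 3.} As $x\in B_z$, Lemma \ref{L:test} and \eqref{E:v} yield
  \[
    \Norm{u(t,x)}_p\ge v(t,x)\,e^{-zt/2}\ge\frac\delta M\,u_0\,e^{zt/2}.
  \]
  This is \eqref{E:lower} with $c_1=\delta/M$ and $c_2=\frac12(\delta^2/|B|)^{1/a}$. If $p\ge2$, then
  $p-1\ge p/2$, and therefore
  \[
    t_p^{-1}\log\E\left[|u(t,x)|^p\right]\ge c_2\left(\lambda^2/2\right)^{1/a}+\frac p{t_p}\log(c_1u_0).
  \]
  Letting $t_p/p\to\infty$ gives \eqref{E:lower-lim}.
\end{proof}

\begin{remark}[Comparison with the diagram method]
  The proof in \cite[Section 5]{CGS24} expands a product of $p$ copies of $u$ into Feynman diagrams.
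  It keeps a balanced subfamily, counts it, bounds each of its integrals from below, and estimates the
  tail of the resulting series. The balancing requires $p$ to be even, and discarding the other
  diagrams requires $G\ge0$. In the proof above, $p$ enters only through H\"older's inequality. Growth
  at rate $z$ gains $zt$ in the exponent and costs a multiple of $z^{a+1}t/(p-1)$, and the two are
  comparable when $z$ has order $(p-1)^{1/a}$.
\end{remark}

\appendix
\section{Preliminaries on Mittag-Leffler functions}\label{S:Prelim}

Let $\kappa,b>0$. The classical expansions in \cite[(1.8.27)--(1.8.31)]{KST06} give, as $r\to+\infty$,
\begin{equation}\label{E:ML+}
  E_{\kappa,b}(r)=\kappa^{-1}r^{(1-b)/\kappa}\exp\big(r^{1/\kappa}\big)\,(1+o(1))
\end{equation}
and
\begin{equation}\label{E:ML-}
  E_{\kappa,b}(-r)=
  \begin{cases}
    O\left(r^{-1}\right), & \text{if }\kappa<2,\\
    O\left(r^{-1}+r^{(1-b)/2}\right), & \text{if }\kappa=2.
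  \end{cases}
\end{equation}
We have also used, with $z=1$, the Laplace transform
\begin{equation}\label{E:Laplace}
  \int_0^\infty e^{-zs}s^{\beta+\gamma-1}E_{\beta,\beta+\gamma}\big(-rs^\beta\big)\,\ud s
  =\frac{z^{-\gamma}}{z^\beta+r},\qquad z>0,\ r\ge0.
\end{equation}
For $z^\beta>r$, this follows by integrating the series term by term. By \eqref{E:ML-},
$E_{\beta,\beta+\gamma}$ is bounded on $(-\infty,0]$. Both sides of \eqref{E:Laplace} are therefore
real analytic in $z>0$, and the identity extends to all such $z$.

\end{document}
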